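\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[thm]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
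\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Rational curves near Calabi-Yau manifolds]
{Rational curves near Calabi-Yau manifolds and positivity of log canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^N$ be a smooth variety with numerically trivial canonical class.
We prove that every Euclidean neighbourhood of $X$ contains rational curves, unless $X$ is an
\'etale quotient of an abelian variety. If $\pi_1(X)$ is finite, then $X$ is a Hausdorff limit
of rational curves. This is an approximate form, valid in every dimension and for every Picard number,
of the conjecture that Calabi-Yau manifolds contain rational curves. It follows from an intrinsic result:
a compact K\"ahler manifold with $c_1=0$ has finite fundamental group if and only if any two of its points
are joined by spheres which are arbitrarily close to being holomorphic.
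As an application, the conjecture on rational curves can be dropped from the ampleness criterion of Lu and Zhang,
at the price of admitting limits of rational curves among the obstructions.
\end{abstract}

\maketitle

\section{Introduction}

We first fix some terminology. All varieties are complex, all manifolds are connected, and neighbourhoods
are taken in the Euclidean topology. A {\it Calabi-Yau manifold} is a simply connected smooth projective variety of
positive dimension with trivial canonical bundle. A {\it $\Q$-torus} is a finite \'etale quotient of an abelian variety.
For a closed subvariety $X\subseteq\PP^N$, consider the following conditions.

\begin{itemize}
\item[(BH)] $X$ is {\it Brody hyperbolic}: there is no nonconstant holomorphic map $\C\to X$.
\item[(SH)] $X$ is {\it stably Mori hyperbolic}: some neighbourhood of $X$ in $\PP^N$ contains no rational curve.
\item[(MH)] $X$ is {\it Mori hyperbolic}: $X$ contains no rational curve.
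\end{itemize}

Brody's lemma \cite{Br} gives (BH) $\Rightarrow$ (SH), and clearly (SH) $\Rightarrow$ (MH).
A $\Q$-torus of positive dimension satisfies (SH) but not (BH).
We call $X$ a {\it limit of rational curves} if it is the limit, for the Hausdorff distance,
of a sequence of irreducible rational curves in $\PP^N$.

The general ampleness criterion of Lu and Zhang \cite[Theorem 3.4]{LZ} rests on two conjectures.
One is abundance, a proof of which has recently been announced in \cite{O2}. The other is:

\begin{conjecture}\label{CY}
No Calabi-Yau manifold is Mori hyperbolic.
\end{conjecture}

This is known in dimension two \cite{MM}, and for threefolds under assumptions on the Picard number or on
nef divisors, see for instance \cite{HW}, \cite{DF}. It is open in every dimension $\ge3$.
The strongest result we know of which covers all Calabi-Yau manifolds is that they are not Brody hyperbolic. It is a
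consequence of the recent proof of Kobayashi's ampleness conjecture by OpenAI \cite{O1}, see also
Li-Sun-Wang-Zhou \cite{LSWZ} and Qin-Tian \cite{QT}. That conclusion holds for tori too, whereas
Conjecture \ref{CY} has to tell Calabi-Yau manifolds and tori apart.
Our main results do this, and prove the conjecture with (SH) in place of (MH).

\begin{theorem}\label{ThA}
Every Calabi-Yau manifold $X\subset\PP^N$ is a limit of rational curves.
\end{theorem}

\begin{theorem}\label{ThB}
Let $X\subset\PP^N$ be a smooth projective variety with $K_X\equiv0$.
Then $X$ is stably Mori hyperbolic if and only if it is a $\Q$-torus.
If it is not a $\Q$-torus, then every neighbourhood of $X$ contains a rational curve through any given point of $X$.
\end{theorem}

The study of rational and elliptic curves in small neighbourhoods of a projective variety was proposed by Voisin \cite{Vo}.
She also considers a finer condition, on tangent directions, which we do not address.
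We stress that Conjecture \ref{CY} itself is not proved here.
Theorems \ref{ThA} and \ref{ThB} are consequences of Theorem \ref{ThD}, which produces almost holomorphic
spheres inside $X$ and holds for K\"ahler manifolds. In that generality the spheres cannot be made holomorphic, see Remark \ref{K3}.

Let $(X,D)$ be a log smooth projective pair, with $D=\sum D_i$ reduced and possibly zero.
Its {\it open strata} are the sets $\cap_{i\in I}D_i\setminus\cup_{j\notin I}D_j$, including $X\setminus D$.
Following \cite{LZ}, a {\it $\SD$-rational curve} (resp.~a {\it $\SD$-algebraic $1$-torus}) is the closure of
a closed curve in an open stratum whose normalization is $\PP^1$ or $\C$ (resp.~$\C^*$).
A closed subvariety of $X$ is {\it $\SD$-compact} if it lies in an open stratum.

\begin{theorem}\label{ThC}
Let $(X,D)$ be a log smooth pair with $X\subseteq\PP^N$ of dimension $n$.
Assume abundance for dlt pairs of dimension $\le n$.
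If $K_X+D$ is not ample, then one of the following holds.
\begin{itemize}
\item[(1)] $K_X+D$ has degree $\le0$ on a $\SD$-rational curve or a $\SD$-algebraic $1$-torus.
\item[(2)] $(K_X+D)_{|T}\sim_{\Q}0$ for a $\SD$-compact variety $T$ of positive dimension which is a $\Q$-torus or a limit of rational curves.
\end{itemize}
\end{theorem}

Abundance is used only in Theorem \ref{ThC} and its Corollary \ref{CorC}.

The main step is an area estimate, Theorem \ref{ThF}. It says that a holomorphic disc, constrained on a part of its boundary,
can be enlarged at a cost in area which is linear in the enlargement.
We prove it by a second variation argument at an extremal disc, along a holomorphic frame which is unitary on the boundary.
This way of using extremal discs is due to \cite{O1} and \cite{LSWZ}.
What we add is a perturbation of the area which detects the holonomy, and a recurrence argument.
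The estimate yields an infinite chain of almost holomorphic rectangles whose cross-sections lie in a compact set of paths.
Two of the cross-sections are close, and the part of the chain between them closes up to a sphere.

\section{Preliminary results}

\begin{setup}\label{setup1}
In this section $(X,\omega)$ is a simply connected compact Ricci-flat K\"ahler manifold of dimension $n\ge1$, with curvature tensor $R$.
Constants $C,c>0$ may change from line to line.
We embed $X$ real analytically in some $\R^m$. A real analytic retraction onto $X$ extends to a holomorphic map
$\pr$ from a neighbourhood of $X$ in $\C^m$ to $X$.

Plane integrals are taken with respect to Lebesgue measure. The {\it area} of a holomorphic map $f$ from a plane domain to $X$ is
$\Ar(f)=\int|f'|^2$. A map of finite area on the unit disc $\DD$ is in $W^{1,2}$, so it has boundary values.
We refer to \cite{Ga} for the Hardy space $H^2$ and for Carleson measures.
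\end{setup}

The following facts are standard, see \cite[Chapter 4]{MS}; (2) is Lelong's monotonicity.

\begin{lemma}\label{std}
There is an $\hbar\in(0,1)$ such that the following hold for holomorphic maps to $X$.
\begin{itemize}
\item[(1)] If $f$ has area $\eta\le\hbar$ on the disc of centre $z$ and radius $r$, then $|f'(z)|\le C\sqrt\eta/r$,
and the derivatives of order $j$ at $z$ are bounded by $C_jr^{-j}$.
\item[(2)] If $f$ has area $\eta\le\hbar$ on a closed Jordan domain, then its image lies within $C\sqrt\eta$ of the image of the boundary.
\item[(3)] A sequence of discs of bounded area has a subsequence which converges to a holomorphic disc, weakly in $W^{1,2}$, and
smoothly on compact subsets of the complement of a finite set in $\DD$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{frame}
Let $f:\DD\to X$ be holomorphic and of class $W^{1,3}$.
\begin{itemize}
\item[(1)] $f^*T_X$ has a holomorphic frame $e_1,\dots,e_n$ of class $W^{1,3}$ which is orthonormal on $\partial\DD$.
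\item[(2)] Every holomorphic $W^{1,3}$ section of $f^*T_X$ is the derivative at $\tau=0$ of a holomorphic family $f_\tau$ of
holomorphic $W^{1,3}$ discs with $f_0=f$.
\item[(3)] The matrix $H=(\langle e_i,e_j\rangle)$ has determinant $1$. So $\tr H\ge n$, with equality only where $H=I$.
\item[(4)] Let $w\ge0$ be $C^2$ on $\overline\DD$, let $g$ be holomorphic near $\overline\DD$, and let $f^j_\tau$ be a family with derivative $ge_j$. Then, at $\tau=0$,
$$\sum_j\partial_\tau\partial_{\bar\tau}\int w\,|(f^j_\tau)'|^2\ \le\ n\int w|g'|^2+\int|g|^2(\tr H-n)\,w_{z\bar z}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (1) is the Wiener-Masani factorization of the boundary Gram matrix of a holomorphic frame, and (2) holds
because these discs form a complex Banach manifold \cite{Fo}. See \cite{BR} and, for both assertions in the class $W^{1,p}$ with $2<p<4$, \cite{LSWZ}.
Since $\omega$ is Ricci-flat, $\log\det H$ is harmonic. It vanishes on $\partial\DD$, whence (3).

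Using local potentials of $\omega$, the left side of (4) equals $\int w\,(|g|^2\tr H)_{z\bar z}$.
Write $|g|^2\tr H=n|g|^2+\theta$. Then $\theta\ge0$ is continuous on $\overline\DD$ and zero on $\partial\DD$, and $\theta_{z\bar z}$ is integrable.
In Green's formula for $w,\theta$ on $\{|z|<r\}$, the boundary term is a positive multiple of
$\frac{d}{dr}\int_0^{2\pi}(w\theta)(re^{it})\,dt+o(1)$.
The last integral is non-negative and tends to $0$, so its derivative is $\le0$ along a sequence $r\to1$. This gives (4).
\end{proof}

Simple connectedness enters through the next lemma. Let $\Delta=\sum\nabla_j\nabla_{\bar j}$ act on tensors.
As $\omega$ is Ricci-flat, $\Delta$ is a negative multiple of $\nabla^*\nabla$.
A field $Q$ of real quartic forms on $T_X$ is also a function on the complex manifold $T_X$. The trace of its Levi form at $Y\in T_X$ over the
horizontal subspace is $(\Delta Q)(Y)$. Indeed, in normal coordinates the two expressions differ by Ricci terms.

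\begin{lemma}\label{quartic}
There is a smooth field $Q$ of real quartic forms on $T_X$ such that $(\Delta Q)(Y)>0$ for every $Y\ne0$ for which the endomorphism $R(Y,\bar Y)$ vanishes.
\end{lemma}

\begin{proof}
Put $P(Y)=|R(Y,\bar Y)|^2$. By elliptic theory, $P=P_0-\Delta Q$ for some $Q$, where $P_0$ is the $L^2$ projection of $P$ on the parallel fields.
On the holonomy bundle, parallel fields correspond to constant functions. So $P_0(Y)$ is the mean of $P$ over all parallel translates of $Y$, and it suffices to
show that this mean is positive for $Y\neq 0$.
By \cite{Be}, $X$ is a product of factors $X_i$ with holonomy $SU(n_i)$ or $Sp(n_i/2)$, where $n_i=\dim X_i\ge2$. These groups are transitive on spheres.
If $P_0(Y)=0$ and $Y$ has a nonzero component along $X_i$, then $R(Z,\bar Z)=0$ for all $Z\in T_{X_i}$. Thus $X_i$ is flat, which is absurd.
\end{proof}

\begin{setup}\label{flow}
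We shall enlarge discs by a smoothed version of Loewner's slit evolution.
Let $S=\{0<\im z<\pi/2\}$. Fix a smooth even function $\chi$, positive on $(-1,1)$ and zero elsewhere, with $\sum_{j\in\Z}\chi(x-j)=1$.
For $0<a<1$ put
$$v(z)=-\int\tanh(z-as)\,\chi(s)\,ds .$$
This holomorphic vector field is smooth on $\overline S$, and $|v|\le C/a$, $|v'|\le C/a^2$.
It is tangent to $\partial S$, except on the segment $i\pi/2+(-a,a)$, where it points inwards.
For $t\ge0$ its flow $\phi_t$ is therefore an injective holomorphic self-map of $S$. On $\R$, it is a diffeomorphism for all $t\in\R$.
For $x\in\R$ we denote by $\phi^x_t$ the flow of $v(z-x)$.
\end{setup}

\begin{lemma}\label{sweep}
For large $L$ there is a composition $\Psi$ of at most $CL^5a^{-4}\log L$ maps $\phi^x_t$ with $0\le t\le a^2$, such that
$\Psi(S)\subseteq\{\im z<C/L\}\cup\{|\re z|>5\}$.
\end{lemma}

\begin{proof}
Put $J=\lceil L/a\rceil$ and $v^*(z)=a\sum_{|j|\le J}v(z-ja)$.
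Then $v^*(z)=-\int\tanh(z-s)\beta(s)\,ds$, where $\beta$ is even, $0\le\beta\le1$, $\beta=1$ on $[-L,L]$ and $\beta=0$ off $[-L-2,L+2]$.
Hence $v^*(z)=-2z+O(e^{-L})$ for $|\re z|\le L/2$.
Put $\tau=a^3L^{-4}$ and let $\Theta$ be the composition, in any order, of the maps $\phi^{ja}_{a\tau}$ for $|j|\le J$.
The total time is at most $3L\tau$. So $\Theta$ moves points by at most $1$, and
$\Theta(z)=z+\tau v^*(z)+O(L^2\tau^2a^{-3})$. In particular
$$\Theta(z)=(1-2\tau)z+O(\tau L^{-2})\qquad(|\re z|\le L/2).$$
Take $\Psi=\Theta^M$ with $M=\lceil\tau^{-1}\log L\rceil$. Let $z_0,\dots,z_M$ be an orbit with $|\re z_M|\le5$, and let $i$ be the
first index from which the orbit stays in $|\re z|\le L/2$. Then $z_M=(1-2\tau)^{M-i}z_i+O(L^{-2})$.
Either $i=0$ or $|\re z_i|\ge L/2-1$. In both cases $(1-2\tau)^{M-i}\le C/L$, so $\im z_M<C/L$.
\end{proof}

\section{Main results for K\"ahler manifolds}\label{statement}

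Let $X$ be a compact K\"ahler manifold, and $u$ a Lipschitz map to $X$ from $\C$ or from a rectangle in $\C$.
Let $\bar\partial u$ be the antilinear part of its differential. The {\it defect} of $u$ is
$$\delta(u)=\sup_{z_0\in\C}\int\frac{|\bar\partial u(z)|}{|z-z_0|}.$$
It is invariant under affine changes of $z$, and it vanishes exactly when $u$ is holomorphic.
By a {\it sphere} in $X$ we mean a Lipschitz map $\PP^1\to X$. Its defect is that of its restriction to $\C$.

\begin{theorem}\label{ThD}
Let $X$ be a compact K\"ahler manifold with $c_1(X)=0$ in $H^2(X,\R)$. The following are equivalent.
\begin{itemize}
\item[(1)] $\pi_1(X)$ is finite.
\item[(2)] Any two points of $X$ lie on spheres of arbitrarily small defect.
\item[(3)] Any finite subset of $X$ lies on spheres of arbitrarily small defect.
\end{itemize}
\end{theorem}

Theorem \ref{ThA} is a special case of the next result.

\begin{theorem}\label{ThE}
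Let $X$ be as in Theorem \ref{ThD}, with $\pi_1(X)$ finite, and let $\iota:X\to\PP^N$ be holomorphic.
For every finite set $E\subseteq X$ and every $\eps>0$, there are a sphere $u$ in $X$ through $E$ and a morphism
$F:\PP^1\to\PP^N$ such that $\dist(F(z),\iota(u(z)))<\eps$ for all $z$.
In particular, if $\iota$ is not constant, then $\iota(X)$ is a limit of rational curves.
\end{theorem}

\begin{remark}\label{K3}
A very general K3 surface contains no curve. So the defect in Theorem \ref{ThD} cannot be made zero in general, and a proof of
Conjecture \ref{CY} needs some input beyond the arguments below.
\end{remark}

To state the area estimate, let $X$ be as in \S\ref{setup1}, and let $a$ be the parameter of \S\ref{flow}.
A {\it constraint of order $k$} is a smooth function $V:[-1,1]\times X\to(0,\infty)$ whose first and second covariant derivatives along $X$ are bounded by $a^{-k}V$.
For an increasing diffeomorphism $\psi$ of $\R$, put
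$$\Phi(\psi)=\inf_f\Big\{\Ar(f)+\int_{-1}^1V\big(x,f(\psi(x))\big)\,dx\Big\},$$
where $f$ runs over the holomorphic maps $S\to X$ of finite area.

\begin{theorem}\label{ThF}
For every integer $k\ge1$ there is an $a_0=a_0(X,\omega,k)>0$ with the following property.
Let $a<a_0$, let $V$ be a constraint of order $k$, and let $\psi$ and $T\ge0$ satisfy $\Phi(\psi)+a^{-2}T\le a^{-k}$. Then, for all $x\in\R$,
$$\Phi(\phi^x_T\circ\psi)\le\Phi(\psi)+a^{-2}T+1 .$$
\end{theorem}

The point is that the rate $a^{-2}$ does not depend on $k$. It is thus much smaller than both the area already present and the strength of the constraint.

\section{Proofs of the theorems in Section~\ref{statement}}

\begin{setup}\label{Pf1}
{\it Proof of Theorem \ref{ThF}.}
By translation we may take $x=0$. Suppose that the statement fails along a sequence $a\to0$, with $V,\psi,T$ depending on $a$.
Constants are independent of $a$, unless the contrary is said. Put
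$$\kappa=(\log1/a)^{-1/3}.$$

\medskip\noindent
{\it Step 1. Coordinates.}
The coordinate $\xi=-a^{-1}\coth z$ identifies $S$ with the upper half plane $\HH$, and $\zeta=(\xi-i)/(\xi+i)$ identifies it with $\DD$.
The constrained boundary line $\R\subset\partial S$ becomes $\{|\xi|>1/a\}\cup\{\infty\}\subset\partial\HH$.
Derivatives are taken in $\xi$, and Sobolev spaces refer to $\zeta$.
Let $\hat v(\xi)\partial_\xi$ be the field $a^2v$, and $\hat\phi_s=\phi_{a^2s}$ its flow. On bounded subsets of $\overline\HH$, we have uniformly
$$\hat v(\xi)\to\int\frac{\chi(s)}{s-\xi}\,ds ,$$
and the limit has imaginary part $\pi\chi$ on $\R$. On $\R$, the function $\im\hat v$ is bounded and supported in $[-1,1]$.
We also get $\im\hat v\ge c$ and $|\hat v|\le C$ for $|\xi|\le1/2$. So there are a half disc $B=\{|\xi|<r_0\}\cap\HH$ and an $s_0\in(0,1)$, both independent of $a$, such that
\begin{equation}\label{miss}
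\hat\phi_s(\HH)\cap B\cap\{\im\xi<r_0s/s_0\}=\emptyset\qquad(0\le s\le s_0).
\end{equation}

\medskip\noindent
{\it Step 2. A perturbed functional.}
On $\overline\HH$ put
$$b(\xi)=c\,\big(|\xi+ir_0/4|^{-2}-(r_0/2)^{-2}\big)_+^3,$$
with $c$ so small that $b\le1$. Then $b$ is $C^2$, is supported in $|\xi|\le r_0/2$, satisfies $|\nabla b|\le Cb_{\xi\bar\xi}$, and $b_{\xi\bar\xi}>0$ where $b>0$.
Fix discs $D_0\Subset D_1\Subset\{b>0\}\cap\HH$ and a smooth function $\rho$ which is positive on $D_0$ and zero elsewhere.
By Lemma \ref{std}, maps of area $\le\hbar$ on $B$ satisfy $|f'|\le C_0$ on $D_1$, for some $C_0$.
Let $\widetilde Q$ be a smooth compactly supported function on $T_X$ which agrees with the $Q$ of Lemma \ref{quartic} for $|Y|\le C_0+1$.
Let $\sigma$ be a bounded smooth function with $0\le\sigma'\le1$ and $\sigma(s)=s$ for $|s|\le1$.
For $f$ of finite area and $t\in(-\infty,T]$, define
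$$\begin{aligned}
\SP(f)&=-\kappa\,\sigma\Big(\int b|f'|^2\Big)-\kappa^2\int\rho\,\widetilde Q(f'),\\
\SV_t(f)&=\int_{-1}^1V\big(x,f(\phi_t\psi(x))\big)\,dx,\\
\SF(f,t)&=\Ar(f)+\SP(f)+\SV_t(f)-\tfrac12\hbar\,a^{-2}t .
\end{aligned}$$
Note that $|\SP|\le C\kappa$. Along a minimizing sequence, $t$ and the area are bounded, so Lemma \ref{std}(3) applies.
The boundary values converge in $L^2$. Hence $\SV_t$ and the second term of $\SP$ pass to the limit.
The integral $\int b|f'|^2$ drops in the limit by no more than the area does, and $\kappa<1$.
Thus $\SF$ has a minimizer, which we denote by $(f,t)$.

We have $\SF(f,t)\le\Phi(\psi)+C\kappa$. Therefore $\SV_t(f)\le2a^{-k}$. Also $t<T$, because $t=T$ would give the inequality of the theorem.

\medskip\noindent
{\it Step 3. Regularity.}
Let $m(r)$ be the area of $f$ on $\{r<|\zeta|<1\}$. The boundary values of $f(r\zeta)$ and $f(\zeta)$ differ in $L^2$ by at most $C\sqrt{(1-r)m(r)}$.
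Comparing these two maps for $r$ near $1$, we get
$$m(r)\le C'\sqrt{(1-r)m(r)}+\kappa\,m(r)+C'(1-r),$$
where $C'$ may depend on $a$. Hence $m(r)=O(1-r)$. By Lemma \ref{std}(1), $|\partial_\zeta f|=O((1-|\zeta|)^{-1/2})$, and these two bounds give $f\in W^{1,3}$.
Take the frame of Lemma \ref{frame} and write
$$f'=\textstyle\sum_jh_je_j,\qquad h=(h_1,\dots,h_n).$$
The bound on $m(r)$ shows that $h\,d\xi/d\zeta\in H^2(\DD)$. So $h\in H^2(\HH)$, and $f_{|\partial\DD}$ is in $W^{1,2}$ with derivative given by the same formula.

Near $B$ we need bounds independent of $a$. Let $\mu(s)$ be the area of $f$ outside $\hat\phi_s(\HH)$.
The pair $(f\circ\hat\phi_s,\,t-a^2s)$ has the same value of $\SV$ as $(f,t)$. Hence
$$\mu(s)\le\tfrac12\hbar s+|\SP(f\circ\hat\phi_s)-\SP(f)| .$$
Taking $s=s_0$ and using \eqref{miss}, we see that $f$ has area at most $\hbar/2+C\kappa\le\hbar$ on $B$.
So the cut-offs in $\sigma$ and $\widetilde Q$ are inactive near $f$, and all derivatives of $f$ are uniformly bounded on compact subsets of $B$.
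For small $s$, the last term above is then at most $C\kappa(s+\mu(s))$. Thus $\mu(s)\le Cs$, and by \eqref{miss},
\begin{equation}\label{carl}
\int_{B\cap\{\im\xi<y\}}|f'|^2\le Cy\quad(y>0),\qquad\quad\int_{-r_0/2}^{r_0/2}|h|^2\,d\xi\le C .
\end{equation}

\medskip\noindent
{\it Step 4. Second variation.}
Put $M=a^{-1/2}$ and
$$g(\xi)=\Big(\frac1{\log M}\,\log\frac{\xi+iM}{\xi+i}\Big)^{2k+2}.$$
Then $g\to1$ and $g'\to0$ uniformly on $B$, and $\int|g'|^2\le C/\log M\le C\kappa^3$. On the constrained boundary, $|g|\le Ca^{k+1}$.
Let $f^j_\tau$ be a family with derivative $ge_j$. Since $|e_j|=1$ on the boundary, we have
$\partial_\tau\partial_{\bar\tau}\SV_t(f^j_\tau)\le Ca^{2k+2}a^{-k}\SV_t(f)\le Ca^2$ at $\tau=0$. Put
$$E=\int(\tr H-n)\,b_{\xi\bar\xi}\ \ge0,\qquad J=\sum_j\int\rho\;\partial_\tau\partial_{\bar\tau}\,Q\big((f^j_\tau)'\big)\big|_{\tau=0}.$$
Minimality and Lemma \ref{frame}(4), with $w=1-\kappa b$, give
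$$\tfrac12\kappa E+\kappa^2J\le C\kappa^3 .$$
By the interior estimates for holomorphic sections, $|e_j|^2+|\nabla e_j|^2\le C(1+E)$ on $D_0$. So $|J|\le C(1+E)$. It follows that
\begin{equation}\label{EJ}
E\le C\kappa,\qquad J\le C\kappa .
\end{equation}

\medskip\noindent
{\it Step 5. First variation.}
Let $g_1,\dots,g_n$ be holomorphic near $\overline\DD$, and let $f_\tau$ have derivative $Y=\sum g_je_j$.
At $\tau=0$ we have $\partial_\tau|f_\tau'|^2=\partial_\xi\langle Y,f'\rangle$. Integrating by parts,
\begin{equation}\label{first}
\partial_\tau(\Ar+\SP)(f_\tau)=\sum_j\Big(\frac i2\int_\R g_j\bar h_j\,d\xi+\lambda_j(g_j)\Big).
\end{equation}
Here $\lambda_j(g_j)$ is the contribution of $\SP$. It is the sum of
$$-\frac{i\kappa}2\int_\R b\,g_j\bar h_j\,d\xi+\kappa\int b_\xi\,g_j\langle e_j,f'\rangle$$
and of a linear term bounded by $C\kappa^2\sup_{D_0}(|g_j|+|g_j'|)$.
Now $\int|\nabla b|\tr H\le C(1+E)\le C$. By the Cauchy-Schwarz inequality and \eqref{carl},
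\begin{equation}\label{lam}
|\lambda_j(g_j)|\le C\kappa\,\|g_j\|_{L^2(\nu)},
\end{equation}
where $\nu$ is the sum of length on $[-r_0,r_0]$ and of the measure with density $1+|f'|^2$ on $B$.
By \eqref{carl}, $\nu$ is a Carleson measure on $\HH$, with bounded constant and bounded mass.
So $\lambda_j$ has norm at most $C\kappa$ on $H^2(\HH)$.

Next, $\partial_\tau\SV_t(f_\tau)=\sum\int g_j\,d\nu_j$, where the $\nu_j$ are complex measures on the constrained boundary, of mass at most $Ca^{-2k}$.
This expression and \eqref{first} add up to zero. Taking Cauchy kernels $(\xi-\bar\xi_0)^{-1}$, $\xi_0\in\HH$, for $g_j$, we find that
$$h=h^0+h^1,\qquad\|h^1\|_{H^2(\HH)}\le C\kappa,$$
where $h^0_j$ is a constant multiple of the Cauchy transform of $\bar\nu_j$.
Thus $h^0$ is holomorphic and bounded by $Ca^{-2k}$ on the full disc $|\xi|\le1/(2a)$.
On $|\xi|\le2$, it differs by $O(a)$ from its Taylor polynomial of degree $2k$. By \eqref{carl}, these polynomials are bounded in $L^2(-r_0/2,r_0/2)$.
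Passing to a subsequence, $h^0$ converges uniformly on $|\xi|\le2$ to a polynomial vector $h^\infty$.

We claim that $h^\infty\ne0$. Since $t<T$, the pair $(f_{-s},\,t+a^2s)$ is a competitor for small $s>0$. As $f_{|\partial\DD}\in W^{1,2}$, we have
$$|\SV_{t+a^2s}(f_{-s})-\SV_t(f)|\le C's\sum_j\|g_j-\hat vh_j\|_{L^2(\partial\DD)}+o(s),$$
where $C'$ depends on $a$ but not on the $g_j$. The field $v$ is bounded in the coordinate $\zeta$, so $\hat vh_j\in H^2(\DD)$.
For fixed $a$, let $s\to0$, and then let $g_j\to\hat vh_j$ in $H^2(\DD)$. From minimality, \eqref{first} and \eqref{lam} we get
$$\tfrac12\hbar\le\int_\R(\im\hat v)|h|^2\,d\xi+C\kappa\|\hat vh\|_{L^2(\nu)}\le C\int_{-1}^1|h^0|^2\,d\xi+C\kappa .$$
This proves the claim.

\medskip\noindent
{\it Step 6. The limit.}
Along a further subsequence, $f$ and the $e_j$ converge smoothly on $D_1$ to a holomorphic map $f_\infty$ and holomorphic sections $e_j^\infty$.
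By \eqref{EJ} and Lemma \ref{frame}(3), the $e_j^\infty$ are orthonormal. An orthonormal holomorphic frame is parallel. Hence
$\nabla e_j^\infty=0$ and $R(f_\infty',\overline{f'_\infty})=0$. Moreover $f'_\infty=\sum h^\infty_je_j^\infty$ has only finitely many zeros.

The curve $\tau\mapsto(f^j_\tau)'(\xi)$ in $T_X$ is holomorphic. Its tangent vector at $\tau=0$ has horizontal part $ge_j\to e_j^\infty$ and
vertical part $\nabla_\xi(ge_j)\to0$. By Lemma \ref{quartic},
$$J\to\int\rho\,(\Delta Q)(f'_\infty)>0 .$$
This contradicts \eqref{EJ}, and Theorem \ref{ThF} follows. \qed
\end{setup}

\begin{setup}\label{Pf2}
{\it Proof of Theorem \ref{ThD}.}
Clearly (3) implies (2). Suppose that $\pi_1(X)$ is infinite. By \cite{Be}, $X$ has a finite \'etale cover $T\times Y$, with $T$ a complex torus of positive dimension.
Lift a sphere $u$ to this cover, project it to $T$, and lift it to the universal cover of $T$. By the Cauchy-Pompeiu formula, the resulting map has oscillation at most $C\delta(u)$.
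So (2) fails for a general pair of points.

Now assume (1). We may replace $X$ by its universal cover and assume $\dim X\ge1$. A change of metric changes defects by a bounded factor.
By Yau's theorem \cite{Ya}, we are thus in the situation of \S\ref{setup1}.
Given $p,q\in X$, we shall find spheres of arbitrarily small defect which are equal to $p$ near $0$ and to $q$ near $\infty$.
This implies (3): after suitable dilations such spheres can be concatenated, and the defect is subadditive.

Let $A$ be large. From now on, constants are independent of $A$ and of the paths below. Put $I=[-\pi/2,\pi/2]$ and $\ell=A^{33}$.
Let $\SG$ be the set of smooth paths $\gamma:I\to X\subset\R^m$ which equal $p$ within $A^{-2}$ of the left end, equal $q$ within $A^{-2}$ of the right end, and satisfy
$$|\gamma^{(j)}|\le A^{2j}\qquad(1\le j\le111).$$
It is nonempty for large $A$. The exponents here and below are not meant to be optimal.
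\end{setup}

\begin{lemma}\label{step}
Let $A$ be large. For every $\gamma\in\SG$ there are an $l\in[\ell/2,\ell]$ and a Lipschitz map $u:I+i[0,l]\to X$ with $\delta(u)\le CA^{-5}$, such that
$u=\gamma$ on the bottom side, $u=p$ on the left side, $u=q$ on the right side, and the restriction of $u$ to the top side belongs to $\SG$.
\end{lemma}

We first finish the proof of the theorem. Iterating the lemma, we get paths $\gamma_0,\gamma_1,\dots$ in $\SG$, each joined to the next by a rectangle.
The paths are $A^2$-Lipschitz. So $\SG$ is covered by $e^{CA^3}$ sets of diameter $\le1/A$ in the sup norm, and
$|\gamma_i-\gamma_j|\le1/A$ for some $i<j\le e^{CA^3}$.
Join $\gamma_j$ to $\gamma_i$ over a rectangle of height $A^{-3}$, by linear interpolation followed by $\pr$.
This map has derivative at most $CA^2$, hence defect at most $CA^{-1}\log A$.

Stack the rectangles from $\gamma_i$ to $\gamma_j$ and this last one, and extend by $p$ on the left and by $q$ on the right.
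We get a Lipschitz map $u$ on a cylinder $\C/\sqrt{-1}\,\ell_0\Z$, with coordinate $w$ and $\ell_0\ge\ell/2$.
In the coordinate $z=e^{2\pi w/\ell_0}$, it is a sphere equal to $p$ near $0$ and to $q$ near $\infty$.
Let $w_0$ correspond to a point of the annulus $\{\re w\in I\}$ nearest to a given $z_0$. On this annulus,
$|dz/dw|/|z-z_0|\le C/\dist(w,w_0)$. Therefore
$$\delta(u)\le C\sup_{w_0}\int\frac{|\bar\partial u(w)|}{\dist(w,w_0)} .$$
Each rectangle contributes at most a constant times its defect. A long rectangle at distance at least $s\ell$ from $w_0$, $s\geq 1$, contributes at most $CA^{-5}/s$,
because $\int|\bar\partial u|\le C\ell A^{-5}$ on it. Summing the harmonic series up to $e^{CA^3}$, we obtain
$$\delta(u)\le CA^{-1}\log A+CA^{-5}A^3 ,$$
which tends to $0$. Theorem \ref{ThD} is thus reduced to Lemma \ref{step}.

\begin{proof}[Proof of Lemma \ref{step}]
Put
$$a=A^{-1/3},\qquad\eps=A^{-110},\qquad r=e^{-2\ell}.$$
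The map $\zeta=\sin w$ identifies the half strip $I+i[0,\infty)$ with $\overline\HH$. It turns the prescribed boundary values into a map
$\tilde\gamma:\R\to X$, equal to $\gamma\circ\arcsin$ on $[-1,1]$, to $p$ on the left and to $q$ on the right.
Since $\tilde\gamma$ is constant within $cA^{-4}$ of $\pm1$, we have $|\tilde\gamma^{(j)}|\le CA^{4j}$ for $j\le111$. Put
$$\Gamma(x)=\tilde\gamma(x/r),\qquad V(x,P)=\exp\Big(A^{330}\big(|P-\Gamma(x)|^2-\eps^2\big)\Big)\quad(P\in X).$$
Then $V$ is a constraint of order $2000$.

\medskip\noindent
{\it Step 1. There is a holomorphic $f:S\to X$ with}
\begin{equation}\label{energy}
\Ar(f)+\int_{-1}^1V(x,f(x))\,dx\le CA^{2/3}\ell\le A^{34}.
\end{equation}
On $[-1,1]$, the field $v$ is odd and $v'\le-c$. So $\phi_T(1)=r$ for some $T\le C\ell$.
By reflection, $\phi_T/r$ is univalent on $|\im z|<\pi/2$, and it fixes $0$ and $\pm1$. By Koebe's theorem, its derivatives of each order are bounded on $[-1,1]$.
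So $\Gamma_1=\Gamma\circ\phi_T$ satisfies $|\Gamma_1^{(j)}|\le CA^{4j}$ for $j\le111$, and is locally constant off $[-1,1]$.

Let $K$ be the product of $e^{-x^2}$ with a real polynomial, chosen so that $\int K=1$ and the moments of orders $1,\dots,110$ vanish. Put $d=A^{-5}$ and
$$G(z)=\frac1d\int\Gamma_1(x)K\Big(\frac{z-x}d\Big)\,dx\in\C^m .$$
This is an entire function, and $|G-\Gamma_1|\le CA^{-111}$ on $\R$.
For $|\im z|\le d$ we have $|G(z)-\Gamma_1(\re z)|\le C/A$ and $|G'|\le CA^4$.
For $z\in S$ with $|\re z|>5$, both $|G(z)-\Gamma_1(\re z)|$ and $|G'(z)|$ are at most $A^{-1}e^{-|\re z|}$.
Hence $\pr\circ G$ is a holomorphic map to $X$, of area at most $CA^3$, on
$$U=S\cap\big(\{\im z<d\}\cup\{|\re z|>5\}\big).$$
Lemma \ref{sweep} with $L=A^6$ gives an injective $\Psi:S\to U$ composed of at most $A^{32}$ maps $\phi^x_t$ with $t\le a^2$.
Put $\psi=(\phi_T\circ\Psi)^{-1}$ on $\R$. The competitor $\pr\circ G\circ\Psi$ is within $\eps$ of $\Gamma(x)$ at $\psi(x)$, so $\Phi(\psi)\le CA^3$.
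Apply Theorem \ref{ThF} to each factor of $\Psi$ in turn, and then to $\phi_T$. We get
$$\Phi(\id)\le CA^3+2A^{32}+A^{2/3}T+1 ,$$
and this bound also shows that the hypothesis of that theorem holds at each stage. Now \eqref{energy} follows.

\medskip\noindent
{\it Step 2. There is a $y$ with $e^{-A^{105}}\le y\le e^{-4\ell}$ such that}
\begin{equation}\label{band}
|f(x+is)-\Gamma(x)|\le C\eps\qquad(|x|\le\tfrac12,\ \ y/2\le s\le3y).
\end{equation}
Consider the layers $\eps^{4(j+1)}\le e^{4\ell}\im z\le\eps^{4j}$ for $0\le j\le A^{104}$. On one of them, say $y_1\le\im z\le y_2$, the area of $f$ is at most $A^{-70}$.
We have $y_1=\eps^4y_2\ge e^{-A^{105}}$, and $y_2\sup|\Gamma'|\le\eps$. Put
$$\theta_s(x)=\big(|f(x+is)-\Gamma(x)|-2\eps\big)_+\qquad(|x|\le1).$$
By \eqref{energy}, $\theta_0$ vanishes off a set of measure at most $A^{34}e^{-3A^{110}}$. Integrating $f'$ along vertical segments, we deduce that
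\begin{equation}\label{L2}
\int\theta_s^2\,dx\le CA^{34}s\qquad(y_1\le s\le y_2).
\end{equation}
For $2y_1\le s\le y_2/2$, Lemma \ref{std}(1) shows that $\theta_s$ has Lipschitz constant at most $CA^{-35}/s$. With \eqref{L2}, this gives $\sup\theta_s^3\le C/A$.

Fix $|x_0|\le1/2$, and consider the upper half disc with centre $x_0+2iy_1$ and radius $y_2/4$.
By what we have just seen, $f$ maps it into a holomorphic chart centred at $\Gamma(x_0)$. In this chart $|f|$ is bounded and subharmonic, and
it is at most $C(\eps+\theta_{2y_1})$ on the diameter. Put $y=\eps y_2$. By the Poisson formula and \eqref{L2}, its value at $x_0+is$ for $y/2\le s\le3y$ is at most
$$C\Big(\eps+\sqrt{A^{34}y_1/y}+y/y_2\Big)\le C\eps .$$
This proves \eqref{band}.

\medskip\noindent
{\it Step 3. The bottom and the vertical sides.}
Put $\tilde f(\zeta)=f(r\zeta+iy)$ for $\zeta\in\overline\HH$, $|\zeta|\le e^\ell$, and $\beta=y/r\le e^{-2\ell}$.
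On the band $0\le\im\zeta\le\beta$, we have $|\tilde f-\tilde\gamma(\re\zeta)|\le C\eps$ and $|\tilde f'|\le C\eps/\beta$, by \eqref{band} and Cauchy's estimate. Define
$$u_1=\pr\big((1-\vartheta)\,\tilde\gamma(\re\zeta)+\vartheta\tilde f(\zeta)\big),\qquad\vartheta=\min(1,\im\zeta/\beta).$$
This map has the boundary values $\tilde\gamma$. It is holomorphic above the band, and its derivative is at most $C\eps/\beta$ on the band.

Regard $u_1$ as a function of $w\in I+i[0,\ell]$. In computing its defect, we may take $w_0$ in this rectangle. Put $\zeta_0=\sin w_0$.
In the variable $\zeta$ the kernel becomes
$$\frac1{|w-w_0|\,|\cos w|}\le C\Big(\frac1{|\zeta-\zeta_0|}+\frac1{|\zeta-1|}+\frac1{|\zeta+1|}\Big).$$
Indeed, if $|w-w_0|\le\min(1,|\cos w|)$, then $|\zeta-\zeta_0|\le C|w-w_0||\cos w|$. Otherwise the left side is at most $|1-\zeta^2|^{-1/2}+|1-\zeta^2|^{-1}$.
Integrating over the band, we get
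$$\delta(u_1)\le C\eps\log(e^\ell/\beta)\le CA^{-5}.$$

\medskip\noindent
{\it Step 4. The top side.}
We now regard $\tilde f$ too as a function of $w$. By \eqref{energy}, there is an $l\in[\ell/2,\ell-1]$ such that its area on
$\{|\im w-l|\le1/A\}$ is at most $CA^{-1/3}$.
By the length-area inequality, some half circle about the corner $-\pi/2+il$, of radius between $1/(2A)$ and $1/A$, has image of length at most $CA^{-1/6}$.
On its diameter, $|\tilde f-p|\le C\eps$. By Lemma \ref{std}(2), the half disc is mapped into a chart centred at $p$.
The two constants theorem then gives $|\tilde f-p|\le C\sqrt\eps$ within distance $c/A$ of the corner.

In this chart, multiply $u_1$ by a smooth cut-off function at scale $1/A$, equal to $0$ within $c/(2A)$ of the corner and to $1$ beyond $c/A$.
Do the same at the corner $\pi/2+il$, with $q$ in place of $p$. Let $u$ be the restriction of the resulting map to $I+i[0,l]$.
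Then $\delta(u)\le C\delta(u_1)+C\sqrt\eps\le CA^{-5}$, and $u$ has the required values on three sides.

On the top side, $u$ is constant within $c/(2A)\ge A^{-2}$ of each end. The rest of this side does not meet the band,
so there $u$ is $\tilde f$ with the cut-offs applied. By Lemma \ref{std}(1), its derivatives of order $j$ are at most $C_jA^j\le A^{2j}$ for $1\le j\le111$.
So the top side belongs to $\SG$. This proves Lemma \ref{step}, and with it Theorem \ref{ThD}.
\end{proof}

\begin{setup}\label{Pf3}
{\it Proof of Theorems \ref{ThE}, \ref{ThA} and \ref{ThB}.}
Let $u$ be a sphere through $E$ of small defect, constant near $\infty$, as constructed in \S\ref{Pf2}.
We correct $\iota\circ u$ as in Cartan's lemma on matrices close to the identity.
Let $\Pi(z)$ be the orthogonal projection of $\C^{N+1}$ on the line $\iota(u(z))$, and put $\alpha=-(\partial_{\bar z}\Pi)\Pi$.
For a local nonvanishing Lipschitz section $s$ of this family of lines, $\alpha s=-(1-\Pi)\partial_{\bar z}s$.
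So $\alpha$ is bounded, has compact support, and $|\alpha|\le C|\bar\partial u|$. For small $\delta(u)$, the equation
$$G(z)=1+\frac1\pi\int\frac{G(\zeta)\alpha(\zeta)}{z-\zeta}$$
has a continuous matrix solution with $\sup|G-1|\le C\delta(u)$, by the contraction principle.
It is locally $W^{1,3}$, is holomorphic near $\infty$, and satisfies $\partial_{\bar z}G=G\alpha$.
Hence $\partial_{\bar z}(Gs)=G\,\Pi\,\partial_{\bar z}s$ is a multiple of $Gs$. Thus $F=[Gs]:\PP^1\to\PP^N$ is holomorphic, and it is within $C\delta(u)$ of $\iota\circ u$.
Letting $E$ become dense in $X$, we get the last assertion of Theorem \ref{ThE}, and so Theorem \ref{ThA}.

Let $X$ be as in Theorem \ref{ThB}. If it is a $\Q$-torus, then a tubular neighbourhood has $\pi_2=0$, and so contains no rational curve.
Otherwise, by \cite{Be}, there is a finite \'etale cover $T\times Y\to X$, with $T$ an abelian variety or a point and $Y$ a Calabi-Yau manifold.
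Every $x\in X$ is in the image of some $\{t\}\times Y$. Apply Theorem \ref{ThE} to this map, with $E$ consisting of a point over $x$ and a point not over $x$.
We get rational curves arbitrarily close to $X$ which pass arbitrarily close to $x$. A small projective transformation makes them pass through $x$. \qed
\end{setup}

\section{Appendix: Proof of Theorem \ref{ThC}}

Suppose that $K_X+D$ is not ample and that case (1) of the theorem does not occur.
We claim that there is a smooth $\SD$-compact variety $W$ of positive dimension with $K_W\sim_\Q0$ and $(K_X+D)_{|W}\sim_\Q0$.
For $D\ne0$, this is the statement of \cite[Theorem 3.4]{LZ} with $r=n$.
For $D=0$, the cone theorem shows that $K_X$ is nef, so it is semi-ample by abundance.
If the associated morphism were birational, its exceptional locus would contain a $K_X$-trivial rational curve by \cite[Theorem 2]{Ka}.
So it is not birational, and we take for $W$ a general fibre.

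If $W$ is a $\Q$-torus, put $T=W$. Otherwise \cite{Be} gives a finite morphism from a Calabi-Yau manifold to $W$.
Its image $T$ is a limit of rational curves, by Theorem \ref{ThE}. This proves Theorem \ref{ThC}. \qed

\medskip
A limit of rational curves is not stably Mori hyperbolic. We therefore obtain:

\begin{corollary}\label{CorC}
Under the assumptions of Theorem \ref{ThC}, suppose that no open stratum of $(X,D)$ receives a nonconstant morphism from $\C^*$ or from an abelian variety,
and that every $\SD$-compact subvariety is stably Mori hyperbolic. Then $K_X+D$ is ample.
This applies in particular when all open strata are Brody hyperbolic.
\end{corollary}

\end{document}
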